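\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}}

\begin{document}

\title{Failure of one-dimensional symmetry for N\'eel walls under applied external fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the reduced two-dimensional thin film energy of a uniaxial ferromagnet in an in-plane field normal to the easy axis. Chermisi and Muratov asked whether, as in De Giorgi's problem, the one-dimensional N\'eel wall is the only minimizer under compactly supported perturbations with the N\'eel wall limits at infinity. We show that it is not. For every non-zero field below saturation and every sufficiently small positive thin film parameter, we construct a smooth bounded minimizer that has these limits on every line normal to the easy axis and is not one-dimensional. It consists of a N\'eel wall crossed by a V-shaped $360^\circ$ wall. Without the stray field no such minimizer exists.
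\end{abstract}

\noindent\emph{Keywords}: magnetic domains, thin films, non-local variational problems, De Giorgi's problem

\section{Introduction}

A thin ferromagnetic film with an in-plane easy axis has two preferred states, and magnetic memories work by switching between them. The two states are usually separated by a {\em N\'eel wall}, a layer in which the magnetization rotates within the film plane \cite{HS}. Almost all of the theory treats this layer as a function of one variable. Whether energy minimization actually forces that symmetry is a basic question about the model.

The one-dimensional theory is well developed. After the work of Garc\'ia-Cervera \cite{GC}, Melcher \cite{Me} and Capella, Melcher and Otto \cite{CMO}, Chermisi and Muratov \cite{CM} proved existence, uniqueness, monotonicity and decay of the optimal profile in a transverse field. Muratov and Yan \cite{MY} extended uniqueness to monotone critical points, and dynamic stability was proved in \cite{CMMP}. Winding walls, such as $360^\circ$ walls, were studied in \cite{MO08,IK,IM}. In two dimensions, DeSimone, Kn\"upfer and Otto \cite{DKO} and Ignat and Otto \cite{IO} showed that confined straight walls are asymptotically optimal in soft films. Kn\"upfer and Shi \cite{KS} determined the limiting cost of charged walls.

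At the end of \cite{CM} it is asked whether the N\'eel wall is the only two-dimensional minimizer, or even critical point, with its limits at infinity. Without the stray field this is De Giorgi's problem for a semilinear equation. Bounded stable solutions of such equations in the plane are one-dimensional \cite{GG,FSV}. For the Allen--Cahn energy, minimizers are one-dimensional up to dimension seven \cite{Sa}, and the counterexample of \cite{dPKW} needs nine dimensions. Planar symmetry also holds for many non-local equations with positive kernels \cite{CS,HRSV,DG}.

In this paper we answer the question in the negative. In a transverse field, an arbitrarily weak stray field destroys the symmetry already in the plane. The mechanism is as follows. A N\'eel wall is charged unless it is parallel to the easy axis, which we take vertical, so it is rigid at large scales. A $360^\circ$ wall is neutral in every direction, but its energy depends on the direction (compare \cite{MO08}). We show that the field makes it prefer a non-zero slope, with opposite signs in the two domains. When it crosses a N\'eel wall it is therefore refracted into a V. Both ends of any horizontal line lie below the V, so the limits at infinity do not detect it.

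The main difficulty is to keep the crossing at a finite scale while passing to the whole plane. A similar difficulty arises for triple junctions of local systems \cite{AG,SS}. Here, in addition, there is no maximum principle, and the cost per unit length of tilting a N\'eel wall diverges logarithmically. We minimize on a Klein bottle, where the topology forces both walls and lets them slide relative to each other, and we then descend through all length scales.

The paper is organized as follows. Sec.~\ref{s:model} describes the model and Sec.~\ref{s:main} states the result. Sec.~\ref{s:lems} collects auxiliary estimates. Sec.~\ref{s:proof} contains the proof and ends with some open problems. The Appendix treats $360^\circ$ profiles.

\section{Model}\label{s:model}

For $\m:\R^2\to\mathbb S^1$, the reduced thin film energy \cite{MO06,CM} is
\begin{equation}\label{E}
E(\m)=\frac12\int_{\R^2}\big(|\nabla\m|^2+(m_1-h)^2\big)dx
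+\frac{\nu}{8\pi}\int_{\R^2}\int_{\R^2}\frac{\nabla\cdot\m(x)\,\nabla\cdot\m(y)}{|x-y|}\,dx\,dy .
\end{equation}
Here $\nu>0$ is the thin film parameter and $h\in(0,1)$ is the applied field. Put $\alpha=\arccos h$ and $s=\sin\alpha$, so that the two uniform states are $\m_\pm=(h,\pm s)$. We write
\[
\m=\m(\phi)=(\cos\phi,\sin\phi),\qquad (u,w)=\m-\m_+,\qquad e(\phi)=\tfrac12\big(|\nabla\phi|^2+u^2\big),
\]
and call the angles $\pm\alpha+2\pi\Z$ the {\em wells}.

If $G'(\phi)=|\cos\phi-h|$, then $e(\phi)\ge|\nabla G(\phi)|$. Let $\gamma_1,\gamma_2$ solve $\gamma'=G'(\gamma)$ with $\gamma_1(0)=0$ and $\gamma_2(0)=\pi$. They converge exponentially to neighbouring wells. The short rotation $\gamma_1$ has local energy $\sigma=2(s-h\alpha)$, and the long rotation $\gamma_2$ has local energy $\sigma+2\pi h$. A full turn costs $\Sigma=2\sigma+2\pi h$.

The last term of \eqref{E} is $\frac\nu4N(\m)$, where $N(\vv)=\|\nabla\cdot\vv\|^2_{\dot H^{-1/2}}$. If $K$ is the operator with symbol $k\otimes k/|k|$, the associated bilinear form is
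\begin{equation}\label{N}
N(\vv,\vv')=\int\vv\cdot K\vv'=\frac12\iint(\vv(x)-\vv(y))\cdot A(x-y)(\vv'(x)-\vv'(y))\,dx\,dy,
\end{equation}
with $A(z)=(3z\otimes z-|z|^2I)/(2\pi|z|^5)$. Since $A$ is integrable at infinity, $K$ acts on all bounded fields. It annihilates those of the form $(h,g(x_1))$. With $\langle z\rangle=1+|z|$ and $1<p<\infty$, we have the standard estimates
\begin{align}
|N(\vv,\vv')|&\le\|\vv\|_2\,\|\nabla\cdot\vv'\|_2,\label{K1}\\
|N(\vv,\vv')|&\le C\iint\frac{|\vv(x)||\vv'(y)|}{|x-y|^3}\,dx\,dy\qquad\text{for disjoint supports},\label{K2}\\
\|K\vv\|_{W^{j,p}(B_1(x))}&\le C_{j,p}\Big(\|\vv\|_{W^{j+1,p}(B_2(x))}+\int\frac{|\vv(y)|}{\langle x-y\rangle^3}\,dy\Big).\label{K3}
\end{align}

For functions of $x_1$ alone, the energy per unit length is
\[
E_1(\phi)=\int_\R e(\phi)\,dx_1+\frac\nu4\int_\R|k||\hat u|^2\,dk,
\]
where Fourier transforms are unitary. By \cite[Theorem 1 and Lemma 5]{CM} (see also \cite[Appendix]{MY}), $E_1$ has a minimizer $\phi^*$ on $\gamma_1+H^1(\R)$, unique up to translations. It can be taken odd, and
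\begin{equation}\label{tail}
|\phi^*-\alpha\sgn x_1|+|(\phi^*)'|+|K\m(\phi^*)|\le C_\nu\langle x_1\rangle^{-2}.
\end{equation}
This is the N\'eel wall; the angle used in \cite{CM} is $\vartheta=\frac\pi2-\phi$. Its energy $\sigma_\nu$ satisfies $\sigma\le\sigma_\nu\le\sigma+C\nu$.

\section{Variational formulation and statement of the main result}\label{s:main}

Walls have infinite total energy, but energy differences are well defined by \eqref{K3}. We call $\phi\in H^1_{\rm loc}(\R^2)$ an {\em entire minimizer} if
\begin{equation}\label{min}
\Delta E(\phi',\phi):=\int_{\R^2}\Big(e(\phi')-e(\phi)+\frac\nu4(\m'-\m)\cdot K(\m'+\m)\Big)dx\ge0
\end{equation}
whenever $\phi'-\phi\in H^1(\R^2)$ has compact support. Here $\m'=\m(\phi')$. Every compactly supported $\mathbb S^1$-valued $H^1$ perturbation of $\m$ lifts to such a $\phi'$. The Euler--Lagrange equation is
\begin{equation}\label{EL}
-\Delta\phi-u\sin\phi+\frac\nu2\,\m^\perp\cdot K\m=0 .
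\end{equation}
As in De Giorgi's problem, the N\'eel wall limits are imposed line by line:
\begin{equation}\label{lim}
\lim_{x_1\to\pm\infty}\phi(x_1,x_2)=\pm\alpha\qquad\text{for every }x_2\in\R .
\end{equation}
This is also the sense in which the rotated profiles discussed in \cite{CM} attain their limits.

\begin{theorem}[{\bf a minimizer with N\'eel wall limits that is not one-dimensional}]\label{t}
For every $h\in(0,1)$ there is $\nu_0>0$ such that for every $\nu\in(0,\nu_0)$ there exists a bounded entire minimizer $\phi\in C^\infty(\R^2)$ which satisfies \eqref{lim}, locally uniformly in $x_2$, and is not one-dimensional in any direction.

More precisely, there are constants $\ell,\beta,M>0$ and a Lipschitz function $Y$ with
\[
\beta|x_1|-M\le Y(x_1)\le\tfrac1{10}|x_1|
\]
such that $\int_{B_r}e(\phi)\le Mr$ for all $r>0$, and
\begin{equation}\label{shape}
\phi(x)-\alpha\sgn x_1-2\pi\,\mathbf 1_{\{x_2>Y(x_1)\}}\to0
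\end{equation}
as the distance from $x$ to $\{x_1^2\le\ell(\ell+|x|)\}\cup\{x_2=Y(x_1)\}$ tends to infinity. One can take $\beta=\nu|\ln\nu|^{-C}$, with $C$ depending only on $h$.
\end{theorem}

The limits hold for the angle itself, not only modulo $2\pi$. Thus on every horizontal line the total rotation of $\m$ is exactly that of the N\'eel wall.

\section{Some auxiliary lemmas}\label{s:lems}

From now on $h$ is fixed and $\nu$ is small depending on $h$. The constants $C,c>0$ depend only on $h$, while $C_\nu$ may also depend on $\nu$.

For $L>0$, let $\mathcal A_L$ be the class of $\phi\in H^1_{\rm loc}(\R^2)$ with
\begin{equation}\label{AL}
\phi(x_1,x_2+L)=\phi(x_1,x_2)+2\pi,\qquad \phi(x_1+L,x_2)=2\pi-\phi(x_1,-x_2).
\end{equation}
The vector field $\m$ is then invariant under vertical translation by $L$ and under the glide reflection $(x_1,x_2)\mapsto(x_1+L,-x_2)$. By {\em images} we mean images under the group these two maps generate. The energy of one cell is
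\[
E_L(\phi)=\int_{(0,L)^2}\Big(e(\phi)+\frac\nu4\,\m\cdot K\m\Big)dx .
\]
The function $\phi-\pi-2\pi x_2/L$ is periodic with zero mean, so the direct method gives a minimizer $\phi_L\in\mathcal A_L$. It solves \eqref{EL} and is smooth by \eqref{K3}. Repeating a perturbation on all images of a ball and using \eqref{K2}, we obtain
\begin{equation}\label{almost}
\Delta E(\phi',\phi_L)\ge-C\nu r^4/L^3\qquad\text{if }\phi'-\phi_L\in H^1_0(B_r(x)),\quad r\le L/4 .
\end{equation}
We fix a constant $c_0>0$, small compared with $s$ and $\Sigma$, such that $\partial_\phi^2(\frac12u^2)\ge\frac12s^2$ within distance $c_0$ of the wells.

\begin{lemma}[{\bf clearing out}]\label{l:clear}
There are $\varepsilon,r_0>0$, depending only on $h$, such that if $r_0\le r\le L/4$ and $\int_{B_r(x)}e(\phi_L)\le\varepsilon r$, then $\phi_L(x)$ is within $c_0$ of a well.
\end{lemma}

\begin{proof}
Let $\phi=\phi_L$ and centre the ball at $0$. We first show that the energy bound passes from $r$ to $r/2$. By the maximal inequality there is $t\in(0.6r,0.7r)$ such that the annuli $S_\tau=\{||x|-t|<\tau\}$ satisfy $\int_{S_\tau}e\le C\varepsilon\tau$ for $0<\tau\le r/4$. In particular $\int_{\partial B_t}e\le C\varepsilon$. So $G(\phi)$ has small oscillation on $\partial B_t$, and $\phi$ is close to one well $\theta$ there.

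We have $|\m-\m(\theta)|^2\le C|G(\phi)-G(\theta)|$ everywhere, and $|G(\phi)-G(\theta)|\le Cu^2$ on $\partial B_t$. Integration along rays gives
\begin{equation}\label{ann}
\|\phi-\theta\|^2_{H^1(S_3)}\le C\varepsilon,\qquad \int_{S_\tau}|\m-\m(\theta)|^2\le C\tau^2\quad(1\le\tau\le r/4).
\end{equation}
Let $\phi'=\theta$ in $B_{t-1}$ and $\phi'=\phi$ outside $B_t$, and interpolate with a radial cutoff. Then $\int_{B_t}e(\phi')\le C\varepsilon$. Put $\mathbf d=\m-\m'$. The non-local part of $\Delta E$ is $-\frac\nu4N(\mathbf d)-\frac\nu2N(\mathbf d,\m')$.

In the formula \eqref{N} for $N(\mathbf d,\m')$, a pair $(x,y)$ contributes only if it has a point in $B_t$ and a point outside $B_{t-1}$. By \eqref{ann}, pairs with $|x-y|\le1$ contribute at most $C$. For $1\le\tau\le r/12$, contributing pairs with $\tau\le|x-y|\le2\tau$ lie in $S_{3\tau}$ and give at most $C\tau^{-1}\tau^2$. The remaining pairs give at most $Cr$. Hence $|N(\mathbf d,\m')|\le Cr$, and \eqref{almost} yields
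\[
\int_{B_{r/2}}e\le C\varepsilon+C\nu r\le\varepsilon r/2
\]
if $\nu\le c\varepsilon$ and $r\ge r_0$, where $r_0$ does not depend on $\varepsilon$.

By iteration, $\int_{B_2}e\le\varepsilon r_0$. Then \eqref{EL} and \eqref{K3} bound the H\"older seminorm of $\phi$ in $B_{1/2}$. Therefore $|u(0)|$ is small if $\varepsilon$ is small.
\end{proof}

\begin{lemma}[{\bf decay away from the walls}]\label{l:decay}
Let $Z\subset\R^2$ be closed, non-empty and doubly periodic. Suppose that $|\phi_L-\phi^0|\le c_0$ outside $Z$, where $\phi^0$ takes values in the wells, is locally constant outside $Z$, and $\m^0=\m(\phi^0)$ depends only on $x_1$. Let $Z'$ be the $5$-neighbourhood of $Z$ and $\omega=\mathbf 1_{Z'}*\langle\cdot\rangle^{-3}$. Then
\[
\|\phi_L-\phi^0\|_{H^1(B_1(x))}+\|K\m(\phi_L)\|_{L^2(B_1(x))}\le C\omega(x)\qquad\text{for }x\notin Z'.
\]
\end{lemma}

\begin{proof}
Note that $\omega\ge c$ on $Z'$, that $\omega(y)\le\langle x-y\rangle^3\omega(x)$, and that $\omega*\langle\cdot\rangle^{-3}\le C\omega$. Let $\chi$ be a smooth cutoff vanishing near $Z$ and equal to $1$ at distances at least $2$ from $Z$. Put $f=\phi_L-\phi^0$ and $\vv=\m-\m^0$. By \eqref{EL},
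\[
(-\Delta+V)(\chi f)=-2\nabla\cdot(f\nabla\chi)+f\Delta\chi-\frac\nu2\,\m^\perp\cdot\chi K\vv,\qquad c\le V\le C .
\]
The number $\Lambda=\sup_x\|\chi f\|_{H^1(B_1(x))}/\omega(x)$ is finite by periodicity. The commutator $[\chi,K]$ is bounded on $L^2$ by Calder\'on's theorem \cite{Ca}, and its kernel is $O(|x-y|^{-3})$. Together with \eqref{K3} this gives $\|\chi K\vv\|_{L^2(B_1(x))}\le C(1+\Lambda)\omega(x)$. Testing the equation with $e^{-c|\cdot-x|}\chi f$, we find $\Lambda\le C+C\nu\Lambda$. Hence $\Lambda\le C$.
\end{proof}

We shall use Modica--Mortola compactness \cite{Mo} in the following form. Suppose that $\int_{rQ}e(\phi)\le Cr$ along a sequence with $r\to\infty$, where $Q$ is a rectangle. Up to a subsequence and multiples of $2\pi$, the functions $\phi(r\,\cdot)$ converge in $L^1(Q)$ to some $\phi_\infty\in BV(Q)$ with values in the wells. The rescaled measures $r^{-1}e(\phi)\,dx$ converge weakly to some $\mu\ge|DG(\phi_\infty)|$.

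\begin{lemma}[{\bf neutrality at large scales}]\label{l:neutral}
Fix a rectangle $Q$ and $M,\eta>0$, and let $r$ be sufficiently large. Suppose that $\int_{rQ}e(\phi)\le Mr$ and
\[
\Big|\int w\,\partial_2f\Big|^2\le Mr\|f\|^2_{\dot H^{1/2}}\qquad\text{for all }f\in C_c^\infty(rQ).
\]
Then $\int_{rQ}|\m-(h,g(x_1))|\le\eta r^2$ for some function $g$ with values $\pm s$.
\end{lemma}

\begin{proof}
By compactness it suffices to show that $q=\partial_2\sin\phi_\infty$ vanishes for every limit $\phi_\infty$. By scaling, $|\int f\,dq|^2\le M\|f\|^2_{\dot H^{1/2}}$. By De Giorgi's structure theorem \cite{AFP}, the measure $q$ is concentrated on countably many $C^1$ curves.

Let $\Gamma\subset Q$ be a compact subset of one of them. Logarithmic cutoffs of $\dist(\cdot,\Gamma)$ in $\R^3$ have arbitrarily small Dirichlet energy. Their traces $f_j$ satisfy $0\le f_j\le1$, $f_j\to\mathbf 1_\Gamma$ pointwise and $\|f_j\|_{\dot H^{1/2}}\to0$. Thus $q(\Gamma)=0$ for all such $\Gamma$, and $q=0$.
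\end{proof}

\begin{lemma}[{\bf vertical cuts}]\label{l:cut}
If $w\in H^1(\R^2)$ has compact support, then
\[
\int_\R\big|\big(\mathbf 1_{\{x_1<a\}}\partial_2w,\ \mathbf 1_{\{x_1>a\}}\partial_2w\big)_{\dot H^{-1/2}}\big|\,da\le C\|w\|_2^2 .
\]
\end{lemma}

\begin{proof}
After a Fourier transform in $x_2$, with frequency $k$, the kernel of the scalar product is
\[
\frac1\pi K_0(|k||x_1-y_1|)=\frac1\pi\int_{|k|}^\infty\frac{e^{-t|x_1-y_1|}}{\sqrt{t^2-k^2}}\,dt ,
\]
where $K_0$ is the modified Bessel function. For $x_1<a<y_1$ the exponential equals $e^{-t(a-x_1)}e^{-t(y_1-a)}$. Convolution with either factor has norm $1/t$ on $L^2(\R)$. The claim follows from the Cauchy--Schwarz inequality in $a$, since $\int_{|k|}^\infty t^{-2}(t^2-k^2)^{-1/2}dt=k^{-2}$.
\end{proof}

The next estimate allows us to straighten a N\'eel wall with an error independent of its length.

\begin{lemma}[{\bf a N\'eel wall with a defect}]\label{l:neel}
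Let $\m$ be an $H^1_{\rm loc}$ field on the cylinder $\R\times(\R/L\Z)$ with $|\m|\le1$ and $\m=\m_\pm$ for large $\pm x_1$. Assume that $|\m|=1$ outside two vertical strips of unit width. Let $J\subset\R/L\Z$ be an interval with $|J|\ge1$, and suppose that $\m=\m(\phi)$ on $\R\times J^c$, with $\phi=\pm\alpha$ for large $\pm x_1$. Put
\[
\mathcal X=\int_{J^c}\Big(E_1(\phi(\cdot,t))-\sigma_\nu+\tfrac12\|\partial_2\phi(\cdot,t)\|_2^2\Big)dt,\qquad
\mathcal D=|J|+\int_{\R\times J}\big(|\nabla\m|^2+u^2\big).
\]
Then, with the non-local terms taken on the cylinder,
\[
\int_{\R\times J^c}e(\phi)+\frac\nu4N(\m)\ge\sigma_\nu|J^c|+\frac12\mathcal X+\frac\nu4\|\partial_2w\|^2_{\dot H^{-1/2}}-C\nu\mathcal D .
\]
\end{lemma}

\begin{proof}
{\bf Step 1.} The functional $E_1$ is smooth in $(\nu,\phi)\in\R\times(\gamma_1+H^1)$. Its Hessian at $(0,\gamma_1)$ is a Schr\"odinger operator with essential spectrum $[s^2,\infty)$ and positive null function $\gamma_1'$. So for small $\nu$, $E_1$ is uniformly convex on a fixed ball about $\gamma_1$ in the hyperplane $\int(\phi-\gamma_1)\gamma_1'=0$.

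A profile with energy close to $\sigma$ is $H^1$-close to a translate of $\gamma_1$. By the implicit function theorem, a translate $\phi(\cdot+X)$ lies in that ball, and $X$ is locally Lipschitz in $\phi$ for the $L^2$ norm, with uniform constants. The odd function $\phi^*$ lies in the ball itself. Hence, for some small $c_1>0$,
\begin{equation}\label{coer}
\|\phi-\phi^*(\cdot-X)\|^2_{H^1}\le C(E_1(\phi)-\sigma_\nu)\qquad\text{if }E_1(\phi)-\sigma_\nu\le c_1 .
\end{equation}

Let $f(t)\ge0$ be the density of $\mathcal X+\mathcal D$ with respect to $t=x_2$. Let $\mathcal G$ be the set of Lebesgue points at which the uncentred maximal function of $f$ is at most $c_1$. Then $|\mathcal G^c|\le C(\mathcal X+\mathcal D)$, and $X(t)$ is defined for $t\in\mathcal G$.

We claim that $X$ is Lipschitz on $\mathcal G$. For nearby $t<t'$ in $\mathcal G$,
\[
|X(t')-X(t)|\le C\int_t^{t'}\|\partial_2\phi\|_2\le C(t'-t).
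\]
For general $t<t'$, take $x_1$ between $X(t)$ and $X(t')$. Except for a set of $x_1$ of measure $C$, the field $\m$ passes in $\mathbb S^1$ from near one of $\m_\pm$ to near the other along $\{x_1\}\times(t,t')$. Each such segment carries energy at least $c$, so $|X(t')-X(t)|\le C+C(t'-t)$. This proves the claim.

Extend $X$ affinely across the gaps of $\mathcal G$, and let $(U,V)=\m(\phi^*(x_1-X(x_2)))-\m_+$. We have $|X'|^2\le Cf$ a.e.\ on $\mathcal G$. Using \eqref{coer} on $\mathcal G$ and the bound $C(1+f)$ on the other slices, we obtain
\begin{equation}\label{mod}
\|X'\|_2^2+\|u-U\|_2^2+\|\partial_1(w-V)\|_2^2+\|\partial_2\m\|_2^2\le C(\mathcal X+\mathcal D).
\end{equation}

\noindent{\bf Step 2.} Let $\mathcal R$ and $\mathcal H$ have symbols $ik_1/|k|$ and $i\sgn k_1$. Then
\[
N(\m)=\int|k_1||\hat u|^2-\int|k_1|\Big(1-\frac{|k_1|}{|k|}\Big)|\hat u|^2+2\int\mathcal Ru\,\partial_2w+\|\partial_2w\|^2_{\dot H^{-1/2}} .
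\]
The first term is the one-dimensional stray field term of the slices. It therefore suffices to bound the two middle terms by $C(\mathcal X+\mathcal D)$.

We use $1-|k_1|/|k|\le k_2^2/|k|^2$ and $\partial_2U=-\partial_1(X'U)$. These bound the second integral by
\[
2\int|k_2||\widehat{u-U}|^2+2\int|k_1||\widehat{X'U}|^2\le2\|u-U\|_2\|\partial_2(u-U)\|_2+C\|X'\|_2^2 .
\]
They also give $\|\mathcal Ru-\mathcal HU\|_2\le\|u-U\|_2+C\|X'\|_2$. Finally, $\int\mathcal HU\,\partial_2V\,dx_1=0$ by parity, and $(\partial_2+X'\partial_1)\mathcal HU=0$. Integrating by parts, we get
\[
\int\mathcal HU\,\partial_2w=-\int X'\,\mathcal HU\,\partial_1(w-V).
\]
All of these terms are controlled by \eqref{mod}.
\end{proof}

\section{Proof of the main result}\label{s:proof}

Put $\lambda=|\ln\nu|$. In the notation of Lemma~\ref{l:360}, fix a $360^\circ$ profile $\gamma_\nu$ with $\mathcal J_0(\gamma_\nu)\le j_0+\nu^2$. By that lemma,
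\begin{equation}\label{gnu}
\int_\R e(\gamma_\nu)\le\Sigma+C\nu\ln\lambda,\qquad\|\m(\gamma_\nu)-\m_+\|^2_{H^1}\le\lambda^C .
\end{equation}
The scale $\ell$ below is always large depending on $\nu$. No estimate depends on $L$.

\step{Step 1: the structure at one scale.}
Let $\ell=2^{-j}L$ with $j\ge20$. Take $p_1\in\R$ and a $\frac1{10}$-Lipschitz function $Y$ with $Y(x_1+L)=-Y(x_1)$. They define a network made of the lines $x_1\in p_1+L\Z$ and the graphs $x_2\in Y(x_1)+L\Z$. On its complement set
\[
\phi^0=(-1)^i\alpha+2\pi n\quad\text{for}\quad iL<x_1-p_1<(i+1)L,\quad(n-1)L<x_2-Y(x_1)<nL .
\]
This function satisfies \eqref{AL}, and $\m^0=\m(\phi^0)$ depends only on $x_1$. Let $\delta(x_1)=\dist(x_1,p_1+L\Z)$. Let $\varrho(x)$ be $\ell$ plus the distance from $x$ to the nearest crossing of the network. Define
\[
Z=\{\delta\le\sqrt{\ell\varrho}\}\cup\{\dist(x_2-Y(x_1),L\Z)\le\ell\}.
\]
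We say that $P(\ell)$ holds if, for some $p_1$ and $Y$:
\begin{itemize}
\item[(P1)] $|\phi_L-\phi^0|\le c_0$ outside $Z$.
\item[(P2)] $\int_{B_\ell(x)}e(\phi_L)\le10\Sigma\ell$ for every $x$.
\item[(P3)] Every interval of length $\ell$ in $\{\delta\ge200\ell\}$ contains a set of points $t$ of measure at least $\ell/4$ such that, on the segment $\{x_1=t,\ |x_2-Y(t)|\le2\ell\}$,
\[
\int e(\phi_L)\,dx_2\le2\Sigma,\qquad\int|\m(\phi_L)-\m^0|\,dx_2\le\nu\ell .
\]
\end{itemize}
In Steps 2--4 we prove the following claim: for each small $\nu$ there is $\ell_0$ such that $P(2^{-20}L)$ holds if $2^{-20}L\ge\ell_0$, and $P(\ell)$ implies $P(\ell/2)$ if $\ell\ge\ell_0$.

\step{Step 2: decoupling.}
Assume $P(\ell)$, translate so that $p_1=0$, and let $p=(0,Y(0))$. For $\ell\le r\le2L$ we have $|Z'\cap B_r(p)|\le C\sqrt\ell\,r^{3/2}$. Hence the weight of Lemma~\ref{l:decay} satisfies
\begin{equation}\label{om}
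\int_{B_r(p)}\omega\le C\sqrt\ell\,r^{3/2},\qquad\omega\le C\sqrt\ell\,\varrho^{-3/2}\quad\text{where }\dist(\cdot,Z)\ge\varrho/400 .
\end{equation}
Let $\zeta$ be a cutoff equal to $1$ on $[0,\frac1{200}]$ and to $0$ on $[\frac1{100},\infty)$. Define
\[
\tilde\phi=\phi^0+\zeta\big(\dist(\cdot,Z)/\varrho\big)(\phi_L-\phi^0)\in\mathcal A_L,\qquad\tilde\m=\m(\tilde\phi).
\]
The integral of $\ell\varrho^{-3}$ over a cell is bounded. By Lemma~\ref{l:decay} and \eqref{K1}, the set where $\tilde\phi\ne\phi_L$ carries energy at most $C$ per cell, and
\begin{equation}\label{tilde}
\|\tilde\phi-\phi_L\|_{H^1((0,L)^2)}\le C,\qquad E_L(\tilde\phi)\le\min_{\mathcal A_L}E_L+C .
\end{equation}

{\em Arm and stem.} Consider the region
\[
W=\{100\ell\le x_1\le L-100\ell,\ |x_2-Y(x_1)|\le\delta/2\}.
\]
In $W$ we have $\tilde\phi=\phi^0$ for $|x_2-Y|\ge\delta/20$. Extending $\tilde\phi|_W$ vertically by the constants $\alpha$ and $\alpha+2\pi$ gives a function $\psi$, which we call the {\em arm}. Put $\vv=\m(\psi)-\m_+$. For $x\in W$ with $|x_2-Y|\ge2\ell$ we have $\omega\le C\sqrt\ell\,\delta^{-3/2}+C\ell|x_2-Y|^{-2}$. With (P2) this gives
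\begin{equation}\label{arm}
\int_t^{t+1}\!\!\int_\R|\vv|\le C\ell,\qquad\int_t^{t+\ell}\!\!\int_\R e(\psi)\le C\ell ,
\end{equation}
and the region $|x_2-Y|\ge2\ell$ contributes at most $C$ to the second integral.

The {\em stem} is the part of $\tilde\m-\m^0$ that lies in $|x_1|<L/2$ and outside the images of $W$. It is supported in $|x_1|\le L/10$, and its $L^1$ norm in $B_r(p)$ is at most $C\sqrt\ell\,r^{3/2}$. A point of the support of $\vv$ with $x_1\ge190\ell$ is at distance at least $cx_1$ from the stem.

{\em Cuts.} Let $a\in[200\ell,L-200\ell]$. Let $\xi(x_1)$ be a linear ramp between $0$ and $1$ on a unit interval adjacent to $a$. Let $\chi(x_1)$ be a cutoff equal to $1$ for $|x_1-a|\le\ell$ and to $0$ for $|x_1-a|\ge3\ell$, with $|\chi'|\le C/\ell$. Set $c_a=N(\xi\chi\vv,(1-\xi)\chi\vv)$. We call $a$ a {\em cut} if, for some $y_a$ with $|y_a-Y(a)|\le2\ell$ and for both positions of the ramp,
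\begin{equation}\label{cut}
\int_{\{x_1=a\}}e(\psi)\le C,\qquad\int_{\{x_1=a\}}|\psi-\alpha-2\pi\mathbf 1_{\{x_2>y_a\}}|^2\le C\nu\ell,\qquad|c_a|\le C\ell .
\end{equation}

Every interval of length $\ell$ in $[200\ell,L-200\ell]$ contains a cut. Indeed, on a segment as in (P3) we have $\psi=\phi_L$, and $G(\psi)$ has variation at most $2\Sigma$. So $\psi$ is bounded there, cannot come near $\alpha-2\pi$ or $\alpha+4\pi$, and cannot return from near $\alpha+2\pi$ to near $\alpha$. Thus the first two bounds in \eqref{cut} hold on the segment. The rest of the line contributes at most $C$, except for a set of $a$ of bounded measure.

For the third bound, use the same $\chi$ for the whole interval. By \eqref{K1} and \eqref{arm}, dropping the first component of $\vv$ and then making the ramp sharp changes $c_a$ by $O(\ell)$. Since $\|\chi\vv\|_2^2\le C\ell^2$, Lemma~\ref{l:cut} gives $|c_a|\le C\ell$ outside a set of measure $\ell/8$.

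{\em Splitting the energy.} Let $a<b$ be cuts with $b-a\ge10\ell$. Using ramps at $a$ and $b$, split $\vv$ into a middle {\em piece} $\vv_{ab}$ and two ends. The {\em star} at $x_1=0$ is the stem together with the ends attached to it, regarded as a field on $\R\times(\R/L\Z)$. Thus $\tilde\m-\m^0$ is the sum of the images of the star and of the piece. Let $S$ be the local energy of $\tilde\phi$ per cell outside the images of $W\cap\{a<x_1<b\}$, plus $\frac\nu4N$ of the star. Let
\[
F_{ab}(\psi)=\int_a^b\!\!\int_\R e(\psi)+\frac\nu4N(\vv_{ab}).
\]
We claim that
\begin{equation}\label{dec}
E_L(\tilde\phi)=S+F_{ab}(\psi)+\frac\nu2(c_a+c_b)+O(\nu\ell).
\end{equation}
Once $c_a$ and $c_b$ are removed, all cross terms involve disjoint supports, so \eqref{K2} applies. There are three kinds of pairs $(x,y)$.
\begin{itemize}
\item Pairs with $|x-y|\ge L/10$ contribute at most $C(\sqrt\ell\,L^{3/2})^2L^{-3}=C\ell$.
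\item Pairs consisting of a point of a stem and a point of an arm outside its star contribute at most $C\int_\ell^\infty\ell\cdot\sqrt\ell\,t^{-3/2}dt\le C\ell$.
\item The remaining pairs lie in arms, on opposite sides of a cut, at horizontal distance at least $\ell/2$. They contribute at most $C\int_{\ell/2}^\infty\ell^2t^{-2}dt\le C\ell$.
\end{itemize}
This proves \eqref{dec}.

\step{Step 3: two comparisons.}
Moving a star up moves the next star down by the same amount, by \eqref{AL}, and does not change $S$. Hence we can join stars and pieces into an element of $\mathcal A_L$ with a different height difference between the ends of the piece. In the constructions below, including the shear in Step 5, the arm is displaced relative to an adjacent star by at most $4\ell$ plus one tenth of the horizontal distance to that star. The separation of supports and the $L^1$ bounds therefore persist. These are all that was used for \eqref{dec}, so \eqref{dec} holds for the competitors as well. We always put the ramps on the side of the cuts that is kept.

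{\em Replacing the piece.} Replace $\psi$ on $(a,b)$ by $\psi'=\gamma_\nu(x_2-y_a)$, and slide the next star so that $y_b$ moves to $y_a$. In the two unit layers next to the cuts, interpolate the angle linearly in $x_1$. By \eqref{cut}, these layers have local energy at most $C\nu\ell$. By \eqref{K1}, \eqref{gnu} and \eqref{arm}, the new $c_a$ and $c_b$ are at most $\lambda^C\ell$ in modulus. So \eqref{tilde} and \eqref{dec} give
\begin{equation}\label{cmp0}
F_{ab}(\psi)\le F_{ab}(\psi')+\nu\lambda^C\ell .
\end{equation}
In particular, by \eqref{K1} and \eqref{gnu},
\begin{equation}\label{cmp1}
F_{ab}(\psi)\le\Sigma(b-a)+\sqrt\nu\,\ell\qquad\text{if }10\ell\le b-a\le20\ell .
\end{equation}

{\em Replacing the star.} We first build a model crossing on $[-L/2,L/2]^2$:
\[
\phi^\times=\alpha\sgn x_1+\zeta\Big(\frac{|x_1|}{\ell+|x|}\Big)\big(\phi^*(x_1)-\alpha\sgn x_1\big)+\Omega(x).
\]
Here $\Omega=\gamma_\nu(x_2)-\alpha$ for $x_1\ge1$, $\Omega=2\pi+\alpha-\gamma_\nu(-x_2)$ for $x_1\le-1$, and $\Omega$ is affine in $x_1$ in between. This function extends to an element of $\mathcal A_L$. By \eqref{tail}, cutting off $\phi^*$ in this way changes its energy on the cylinder by at most $C_\nu$. Adding $\Omega$ changes $\m$ only in a band $|x_2|\le C_\nu$. Using \eqref{K1} and \eqref{gnu}, and no hypothesis on $\phi_L$, we find for large $L$ that
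\begin{equation}\label{top}
E_L(\phi_L)\le(\sigma+\Sigma+\sqrt\nu)L .
\end{equation}

Now choose cuts with $a,L-b\in[400\ell,401\ell]$, and let $I=(b-L,a)$. Keep the piece and replace the star by that of $\phi^\times$, again sliding and interpolating in unit layers. The new local energy is at most that of $\phi^*$ plus $\Sigma|I|+\nu\lambda^C\ell$. Apart from the cutoff of $\phi^*$, the new field differs from $\m(\phi^*)$ by a field supported in $|x_2|\le C\ell$ with squared $H^1$ norm at most $\lambda^C\ell$. This changes $N$ by at most $\lambda^C\ell$. As before, we conclude that
\[
S\le\sigma_\nu L+\Sigma|I|+\nu\lambda^C\ell .
\]
Let $J=\{|x_2-Y(0)|<100\ell\}$. The two ends of the original star lie in $\R\times J$. So Lemma~\ref{l:neel} applies to the sum of this star and $(h,s\sgn x_1)$, with $\mathcal D\le C\ell$ by (P2) and \eqref{arm}. It yields
\begin{equation}\label{cmp2}
\int_{I\times J}e(\tilde\phi)+\frac12\mathcal X+\frac\nu4\|\partial_2w\|^2_{\dot H^{-1/2}}\le\sigma|J|+\Sigma|I|+\sqrt\nu\,\ell ,
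\end{equation}
where $\mathcal X$ and $w$ refer to the star.

\step{Step 4: descent through the scales.}
Suppose the claim of Step 1 is false. Then it fails along a sequence $\nu\to0$, with $\ell$ as large as we please in terms of $\nu$. For its first assertion we put $\ell=2^{-20}L$. Rescale by $\ell$ about an arbitrary sequence of centres and pass to limits $\phi_\infty$ and $\mu$. By \eqref{tilde}, these are the same for $\phi_L$ and $\tilde\phi$.

Recall that $\|\partial_2w\|^2_{\dot H^{-1/2}}\le2N(\m)+2\|u\|_2\|\nabla u\|_2$. Hence \eqref{top}, \eqref{cmp1} and \eqref{cmp2} allow us to apply Lemma~\ref{l:neutral}, with $M=C/\nu$ and $\eta=\nu^2$, in each region considered below. In particular, $\sin\phi_\infty$ depends only on $x_1$.

We use the following observation. Let $Q=I'\times J'$ be an open rectangle in which $\phi_\infty$ increases by $2\pi$ between two horizontal lines. Then
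\begin{equation}\label{low1}
\mu(Q)\ge|D_2G(\phi_\infty)|(Q)\ge\Sigma|I'| .
\end{equation}
The measure $D_2G(\phi_\infty)$ gives no mass to vertical lines. So if $\sin\phi_\infty$ jumps across a vertical line $\Gamma$, then
\begin{equation}\label{low2}
\mu(Q)\ge\Sigma|I'|+\sigma|J'| .
\end{equation}
Equality in \eqref{low1} forces $D_1G(\phi_\infty)=0$. Then $\phi_\infty$ has a single horizontal jump, and $\mu$ is $\Sigma$ times length on it. Equality in \eqref{low2} forces this structure on each side of $\Gamma$, and forces the jump across $\Gamma$ to cost exactly $\sigma$. Since $h>0$, only the short rotation has this cost. Thus the two horizontal jumps are at the same height, and $\mu$ is carried by a {\em cross}, with densities $\Sigma$ and $\sigma$.

{\em The largest scale.} By \eqref{AL}, $\phi_\infty$ increases by $2\pi$ over a vertical period, and $\sin\phi_\infty$ changes sign from one cell to the next. The upper bound \eqref{top} gives equality in the analogue of \eqref{low2} on the period torus. Hence $\phi_\infty$ is the rescaled $\phi^0$ of a network with constant $Y$, and \eqref{AL} forces $Y=0$.

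{\em Along the arm.} By (P1) and \eqref{cmp1}, equality holds in \eqref{low1} between two cuts. So $\mu$ is carried by a horizontal line there. Such windows cover $201\ell<x_1<L-201\ell$.

{\em At the crossing.} Use rescaled coordinates centred at $p$. In $I\times J$, the vertical part of $Z$ lies in $|x_1|<12$. By (P1), \eqref{low1} and \eqref{cmp2}, the set $[-12,12]\times J$ has mass at most $\sigma|J|+24\Sigma$. Across this set, $G(\phi_\infty)$ varies by at least $\sigma$ on almost every horizontal line.

Consider a line with $-100<x_2<-3$. Its end values are $\mp\alpha$. If $\phi_\infty$ takes any other value on it, then it makes a long rotation twice, and the variation is at least $\sigma+\Sigma$. Such lines have measure at most $24$. Hence there is a lower line on which $\phi_\infty\in\{\pm\alpha\}$. Likewise, there is an upper line on which $\phi_\infty\in\{2\pi\pm\alpha\}$. As $\sin\phi_\infty$ is the same on both, the two traces differ by $2\pi$.

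Therefore \eqref{low2} applies to $I\times J$, and \eqref{cmp2} gives $\mathcal X=o(\ell)$. By the definition of $\mathcal X$, equality in \eqref{low2} then holds also on $I\times2J$, where $2J$ is the concentric double of $J$. So $\mu$ is carried by a cross in $I\times2J$. Let $x_1=p_1'$ be its vertical line in the original coordinates. By (P1), $|p_1'|\le3\ell$.

{\em Along the stem.} Let $150\ell\le t\le L/2$ and $r=\sqrt{\ell t}$. Consider horizontal slices of the star at distance $t+O(r)$ from the crossing. Compare each with a slice in $2J\setminus J$ on the same side. The $L^1(\R)$ distance between the values of $G(\tilde\phi)$ on the two slices is at most
\[
\iint|u||\partial_2\tilde\phi|\le C\sqrt{t\mathcal X}=o(r),
\]
where the integral is over the band between them. Thus, after rescaling by $r$, the limit is a short jump on the line $x_1=p_1'$. The energy of the star in a band of height $4r$ is at most $4\sigma_\nu r+\mathcal X$. So the limiting measure is carried by this line.

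{\em Conclusion.} The centres were arbitrary, so these descriptions hold uniformly. Apply Lemma~\ref{l:clear} away from the supports of the limiting measures. It shows that $\phi_L$ is within $c_0$ of the limiting well at distances at least $\ell/100$ from the horizontal lines and crosses. Along the stem the same holds at distances at least $r/100$ from $x_1=p_1'$.

The heights of the horizontal lines at neighbouring points of $p_1'+\ell\Z$ differ by at most $\ell/50$. Interpolating them linearly, and extending by the glide reflection, gives a new $\frac1{10}$-Lipschitz function $Y$. With this network, (P1) holds at scale $\ell/2$. Property (P2) follows from the form of $\mu$ and, along the stem, from $\mathcal X=o(\ell)$.

For (P3), the mean energy of the segments over an interval tends to $\Sigma$. So at most a fraction $\frac12+o(1)$ of them have energy above $2\Sigma$. By Lemma~\ref{l:neutral}, the integral of $|\m-(h,g)|$ over their union is at most $C\nu^2\ell^2$. By the new (P1), $|\m-\m^0|\le c_0$ on half of each segment, so the same bound holds for $|\m-\m^0|$. Hence the second inequality in (P3) fails only for a fraction $O(\nu)$ of the segments.

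The same argument gives $P(2^{-20}L)$ at the largest scale. This contradiction proves the claim.

\step{Step 5: the slope of the arm.}
Now fix $\nu$ and $\ell=\ell_0$, and let $L=2^n\ell$ with $n$ large. Then $P(\ell)$ holds. Take cuts $a<b$ and let $R=b-a$. In this step $o(1)$ refers to $R\to\infty$, uniformly in $L$, and a bar denotes the average over $x_1\in(a,b)$. We write $(u,w)=\vv_{ab}$ and set
\[
D_1=\overline{\int(\partial_1\psi)^2dx_2},\qquad D_2=\overline{\int(\partial_2\psi-|u|)^2dx_2} .
\]
The local energy per unit length is $\Sigma+\frac12(D_1+D_2)$. By \eqref{cmp0},
\begin{equation}\label{up}
R^{-1}F_{ab}(\psi)\le\mathcal J_0(\gamma_\nu)+o(1)\le j_0+2\nu^2
\end{equation}
for large $R$. Hence $D_1+D_2\le C\nu\ln\lambda$. With $\kappa=\nu^{1/4}$, it follows that
\begin{equation}\label{small}
\big(\|u\|_2+\kappa^{-1}\|\partial_2w\|_2\big)\|\partial_1\vv_{ab}\|_2\le\nu^{1/5}R .
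\end{equation}
Expand $N(\vv_{ab})=\int|k_1\hat u+k_2\hat w|^2/|k|$ and use $0\le|k_2|-k_2^2/|k|\le|k_1|$. By \eqref{small},
\[
N(\vv_{ab})\ge\int_{|k_2|>\kappa}|k_2||\hat w|^2+\Lambda R-C\nu^{1/5}R,\qquad\Lambda:=\frac1R\int_{|k_2|\le\kappa}\frac{k_2^2}{|k|}|\hat w|^2 .
\]
We insert this in \eqref{up} and use $j_0\le j_\kappa+\nu^{6/5}$. This gives the improved estimate
\begin{equation}\label{fine}
D_1+\overline{\mathcal J_\kappa(\psi(x_1,\cdot))-j_\kappa}+\nu\Lambda\le C\nu^{6/5}.
\end{equation}
The slices with $\mathcal J_\kappa>j_\kappa+\nu$ therefore have total measure and total energy at most $C\nu^{1/5}R$. On them we use $|\tau|\le\int e$. On all other slices Lemma~\ref{l:360} gives $\tau\ge\lambda^{-C}$. Thus
\begin{equation}\label{taubar}
\overline{\tau(\psi(x_1,\cdot))}\ge\tfrac12\lambda^{-C}.
\end{equation}

Next we shear the piece. Let $R\,\Phi(t)$ be the value of $F_{ab}$ for $\psi(x_1,x_2+t(x_1-a))$, where $|t|\le\frac1{10}$. After a change of variables, its non-local term is $\frac\nu4N_t$, with
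\[
N_t=\int\frac{|(k_1+tk_2)\hat u+k_2\hat w|^2}{|(k_1+tk_2,k_2)|}\,dk .
\]
Shearing only on $(a,b)$ and sliding the next star gives a competitor in $\mathcal A_L$. Leaving the two ramps unsheared changes $F_{ab}$ by $o(R)$. Its $c_a$ and $c_b$ are bounded in terms of $\ell$ by \eqref{K1}. So \eqref{tilde} and \eqref{dec} give $\Phi(t)\ge\Phi(0)-o(1)$. The second $t$-derivative of the symbol is $O(|k|)$, so $|\Phi''|\le C_\nu$ by \eqref{arm}. Consequently $\Phi'(0)=o(1)$.

We now compute $\Phi'(0)$. First,
\[
\frac{dN_t}{dt}\Big|_{t=0}=\int\frac{2k_1k_2|\hat u|^2+2k_2^2\operatorname{Re}(\hat u\hat w^*)}{|k|}-\int\frac{k_1k_2}{|k|^3}|k_1\hat u+k_2\hat w|^2,
\]
where $\hat w^*$ is the complex conjugate. The terms containing $\hat u$ sum to
\[
2\int|k_2|\operatorname{Re}(\hat u\hat w^*)+O(\|u\|_2\|\partial_1\vv_{ab}\|_2).
\]
The remaining term is bounded by $\Lambda R+\kappa^{-1}\|\partial_1w\|_2\|\partial_2w\|_2$. By \eqref{small} and \eqref{fine}, the derivative equals $R(2\bar\tau+O(\nu^{1/5}))$.

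The local energy contributes
\begin{align*}
\overline{\int\partial_1\psi\,\partial_2\psi\,dx_2}&=\overline{\int\partial_1G(\psi)\,dx_2}+O(\sqrt{D_1D_2})\\
&=-\Sigma\,\frac{Y(b)-Y(a)}R+O(\nu^{11/10}\lambda)+o(1),
\end{align*}
where we used \eqref{cut} at both ends. Altogether,
\[
\Sigma\,\frac{Y(b)-Y(a)}R=\frac\nu2\,\bar\tau+O(\nu^{11/10}\lambda)+o(1).
\]
By \eqref{taubar}, $Y(b)-Y(a)\ge\beta(b-a)$ for all large $b-a$, with $\beta=\nu\lambda^{-C}$. Since cuts occur in every interval of length $\ell$ and $Y$ is Lipschitz,
\[
Y(t')-Y(t)\ge\beta(t'-t)-C_\nu\qquad(0\le t\le t'\le L).
\]
For $-L\le x_1\le0$ we have $Y(x_1)-Y(0)=Y(L)-Y(L+x_1)$. Hence
\begin{equation}\label{V}
Y(x_1)-Y(0)\ge\beta|x_1|-C_\nu\qquad\text{for }|x_1|\le L .
\end{equation}

\step{Step 6: passage to the plane.}
Translate the crossing $p$ to the origin. By (P2), \eqref{EL} and \eqref{K3}, all derivatives of $\phi_L$ are bounded uniformly in $L$. The difference $\phi_L-\phi^0$ is uniformly bounded as well. Outside the vertical part of $Z$ this follows from (P1) and the gradient bound. For the vertical part, note that $\mathcal X\le C\ell$ by \eqref{cmp2}. So every height is within $C\ell$ of a slice of the stem with energy at most $C$, and the angle is bounded on such a slice.

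The bound on $\mathcal X$, together with (P2), \eqref{tilde} and \eqref{arm}, also gives $\int_{B_r}e(\phi_L)\le C_\nu r$ for $r\le L/4$.

Along a subsequence $L\to\infty$, $\phi_L$ converges in $C^\infty_{\rm loc}$ to a bounded function $\phi$, and $Y$ converges locally uniformly. Let $f\in H^1(\R^2)$ have compact support. By \eqref{K3} and dominated convergence, $\Delta E(\phi_L+f,\phi_L)\to\Delta E(\phi+f,\phi)$. So \eqref{almost} shows that $\phi$ is an entire minimizer.

The bounds on $Y$ follow from \eqref{V} and its Lipschitz constant. Since $\omega\le C/\dist(\cdot,Z)$, Lemma~\ref{l:decay} and the gradient bound give \eqref{shape}. As $Y(x_1)\to+\infty$ for $x_1\to\pm\infty$, this implies \eqref{lim}, locally uniformly in $x_2$.

Finally, \eqref{shape} shows that $\phi$ tends to the four values $\pm\alpha$ and $2\pi\pm\alpha$ in four open sectors. A function of a single variable $x\cdot\mathbf n$ has at most two such limits. Hence neither $\phi$ nor $\m(\phi)$ is one-dimensional. Theorem~\ref{t} is proved. \hfill$\square$

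\medskip

The applied field was used twice. It makes the short rotation cheaper than the long one in Step 4, and it gives the factor $\pi-2\alpha$ in \eqref{torque} its sign. Both effects vanish at $h=0$, and our argument does not decide that case. We expect the construction to persist for all $\nu>0$, but the proof uses the smallness of $\nu$ throughout. Our minimizer is also not monotone in $x_1$, and its limits are not uniform over all $x_2\in\R$. The theorem therefore does not address the versions of the question that impose either of these additional conditions.

\appendix
\section{Profiles of $360^\circ$ walls}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

A $360^\circ$ profile is a function $\gamma\in H^1_{\rm loc}(\R)$ equal to $\alpha$ near $-\infty$ and to $\alpha+2\pi$ near $+\infty$. With $(u,w)=\m(\gamma)-\m_+$, set
\[
\mathcal J_\kappa(\gamma)=\int_\R e(\gamma)+\frac\nu4\int_{|k|>\kappa}|k||\hat w|^2dk,\qquad j_\kappa=\inf\mathcal J_\kappa,
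\]
\[
\tau(\gamma)=\int_\R|k|\operatorname{Re}(\hat u\hat w^*)\,dk=\frac1\pi\,\mathrm{p.v.}\!\iint\frac{u(x)w'(y)}{x-y}\,dx\,dy .
\]
Thus $\mathcal J_0$ is the energy per unit length of a horizontal wall, and $\frac\nu2\tau$ is its derivative under shear. Note that $|\tau|\le\|u\|_2\|w'\|_2\le\int e$.

\begin{lemma}\label{l:360}
Let $\nu$ be small, $\lambda=|\ln\nu|$ and $\kappa=\nu^{1/4}$. Then
\[
j_0\le\Sigma+C\nu\ln\lambda,\qquad j_\kappa\le j_0\le j_\kappa+\nu^{6/5}.
\]
Every profile with $\mathcal J_\kappa(\gamma)\le j_0+\nu$ satisfies $\|w\|_2^2\le\lambda^C$ and $\tau(\gamma)\ge\lambda^{-C}$.
\end{lemma}

\begin{proof}
Concatenate $\gamma_2$ and $2\pi+\gamma_1$, each truncated at distance $C\lambda$ from its centre. This profile has local energy at most $\Sigma+\nu$, and $|\hat w|\le C\min(\lambda,1/|k|)$. Since also $\|w'\|_2\le C$, the first bound follows.

Now let $\mathcal J_\kappa(\gamma)\le j_0+\nu$. The identity $\int e=\Sigma+\frac12\|\gamma'-G'(\gamma)\|_2^2$ gives $\|\gamma'-G'(\gamma)\|_2\le\nu^{2/5}$. Let $a<b$ be the first points at which $\gamma=\pi$ and $\gamma=2\pi$. Put $d=b-a$ and $T=\lambda/10$. As $G'$ is $1$-Lipschitz, Gronwall's inequality gives
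\[
|\gamma-\gamma_2(\cdot-a)|\le\nu^{1/4}\ \text{ on }[a-T,a+T],\qquad|\gamma-2\pi-\gamma_1(\cdot-b)|\le\nu^{1/4}\ \text{ on }[b-T,b+T].
\]
On $[-T,T]$, the functions $\gamma_1$ and $\gamma_2$ stay at distance at least $c\nu^{1/10}$ from the wells. So the two intervals are disjoint, and $d\ge2T$. Together they carry energy at least $\Sigma-C\nu^c$, which leaves at most $C\nu^c$ for their complement.

Let $(u_i,w_i)=\m(\gamma_i)-\m_+$, and put $u_0=u_2(\cdot-a)+u_1(\cdot-b)$ and $w_0'=w_2'(\cdot-a)+w_1'(\cdot-b)$. It follows that, for some $q=q(h)\in(0,\frac14]$,
\begin{equation}\label{close}
\|u-u_0\|_2+\|w'-w_0'\|_2\le\nu^q .
\end{equation}
The equation $\gamma_i'=|u_i|$ gives
\begin{equation}\label{mom}
\int u_1=2\alpha,\qquad\int u_2=-(2\pi-2\alpha),\qquad\int w_1'=2s,\qquad\int w_2'=-2s .
\end{equation}
By \eqref{close} and \eqref{mom},
\[
C\ln\lambda\ge\int_{|k|>\nu^q}\frac{|\widehat{w'}|^2}{|k|}\,dk\ge c\int_{\nu^q}^1\frac{1-\cos kd}{k}\,dk-C\ge c\ln\min(d,\nu^{-q})-C .
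\]
Hence $d\le\lambda^C$. Outside $[a-T,b+T]$ we have $|w|\le C|u|$, so $\|w\|_2^2\le\lambda^C$. Therefore $\mathcal J_0(\gamma)-\mathcal J_\kappa(\gamma)\le\nu\kappa\lambda^C$. Applied to a minimizing sequence for $\mathcal J_\kappa$, this proves $j_0\le j_\kappa+\nu^{6/5}$.

Finally, by \eqref{close}, replacing $(u,w')$ by $(u_0,w_0')$ changes $\tau$ by $O(\nu^q)$. The two self-interaction terms vanish, because $u_i$ and $w_i'$ are even. These functions decay exponentially, so the two cross terms are determined by \eqref{mom} up to $O(d^{-2})$. We obtain
\begin{equation}\label{torque}
\tau(\gamma)=\frac{4s(\pi-2\alpha)}{\pi d}+O(d^{-2})+O(\nu^q).
\end{equation}
Since $\alpha<\pi/2$ and $\lambda/5\le d\le\lambda^C$, the lower bound on $\tau$ follows.
\end{proof}

\end{document}
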